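\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}\def\D{\mathbb D}\def\G{\mathcal G}\def\A{\mathcal A}\def\E{\mathcal E}
\def\Ad{\operatorname{Ad}}\def\ve{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Pseudo-spherical Surfaces Without Second Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dorfmeister and Sterling matched continuous potentials in Toda's algorithm with $C^2$ surfaces of curvature $-1$. We extend the correspondence to $C^1$ surfaces, with curvature defined by the spherical image. Regular measurable potentials give exactly the surfaces whose Gauss map is locally injective and of bounded variation. If the Gauss map is only H\"older continuous with exponent greater than $1/2$, the surface still carries an asymptotic net. It comes from measurable potentials away from isolated branch points and a locally finite family of straight segments, and such segments do occur. This applies to all $C^{1,\gamma}$ isometric immersions with $\gamma>2/3$. We also extend Hilbert's Theorem to these classes.
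\end{abstract}

\section{Introduction}
Toda's algorithm \cite{T} turns a potential, that is, two functions $\alpha(x),\beta(y)$, into maps $f$ to $\R^3$ and $N$ to $S^2$ with
\[f_x=N\times N_x,\qquad f_y=-N\times N_y,\qquad |f_x|=|f_y|=1 .\]
The angle $\omega$ from $f_x$ to $f_y$ solves $\omega_{xy}=\sin\omega$. The main theorem of Dorfmeister and Sterling \cite{DS} says that continuous potentials give exactly the solutions of class $C^{1M}$ ($C^1$ with continuous mixed partials). Combined with the work of Hartman and Wintner \cite{HW}, it identifies those with $\sin\omega\ne0$, locally, with the $C^2$ surfaces of curvature $K=-1$.

Gauss's definition of curvature, however, needs only one derivative.

\begin{defn}\label{K}
Let $f$ be a $C^1$ immersion of an oriented surface in $\R^3$, with Gauss map $N$ and area measure $\mu$. We say that $K=-1$ if every point has a neighborhood in which
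\begin{equation}\label{gauss}\int_{S^2}\deg(N,V,n)\,dn=-\mu(V)\end{equation}
for each relatively compact open set $V$ such that $N(\partial V)$ has measure zero.
\end{defn}

Where $N$ is injective, this says that $N$ preserves area and reverses orientation. Call a measurable potential \emph{regular} if $\sin\omega>0$ almost everywhere. We identify surfaces that differ by a rigid motion and a homeomorphic change of parameters.

\begin{thm}\label{A}
A $C^1$ immersion is generated, near a given point, by a regular measurable potential if and only if, near that point, $K=-1$ and $N$ is injective and of bounded variation.
\end{thm}

The algorithm uses only the plane curves $A(x),B(y)$ with tangent angles $-\alpha,\beta$. It makes sense for all curves of finite $p$-variation, $p<2$, and we call its output the \emph{front} of $(A,B)$. This lets us treat Gauss maps that are not assumed to be injective or to have any derivative.

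\begin{thm}\label{B}
Let $f$ be a $C^1$ immersion with $K=-1$. Suppose that $N$ is locally of bounded variation, or locally of class $C^\gamma$ for some $\gamma>1/2$.
\begin{enumerate}
\item[a)] Each point is the common vertex of $2m\ge4$ sectors that fill a neighborhood, each parametrized homeomorphically by a front. The local degree of $N$ is $1-m$. Off a closed discrete set of \emph{branch points} we have $m=2$, and then $N$ is locally injective and one front parametrizes a whole neighborhood.
\item[b)] There is a closed set $Z$, locally a finite union of straight segments, off which these fronts come from regular measurable potentials and $N\in W^{1,1}_{loc}$. The set $Z$ is empty if and only if $N$ is locally of bounded variation.
\item[c)] The surface is $C^{1,1}$ off a closed set of $\sigma$-finite length.
\end{enumerate}
\end{thm}

We show that Theorem \ref{B} applies to every $C^{1,\gamma}$ isometric immersion, $\gamma>2/3$, of a metric of curvature $-1$. We also show that a complete surface as in Theorem \ref{B} must have a branch point, and that $Z$ can be nonempty for a surface that is $C^{1,\gamma}$ for all $\gamma<1$. In particular bounded variation cannot be omitted from Theorem \ref{A}. We do not know whether Theorem \ref{B} holds when $N$ is merely continuous.

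In the range $\gamma>2/3$, isometric immersions were known to be convex when $K>0$ (Borisov; see \cite{CDS}) and developable when $K=0$ \cite{DP}. For $K=-1$, Shearman and Venkataramani \cite{SV} construct $C^{1,1}$ surfaces by gluing $C^{1M}$ sectors. Theorem \ref{B} shows that a decomposition into sectors is automatic. Discreteness of the branch set is due to Kirchheim \cite{Ki} for $C^{1,1}$ solutions of $\det D^2u=-1$, and to Derfner, Kupferman and Maor \cite{DKM} for $W^{2,2}$ isometric immersions with $K<0$. When the coordinates $x,y$ are given, Lorentz harmonic maps $N$ with absolutely continuous data are treated in \cite{KT,BJ}.

Our main task is to find these coordinates when there is no direction field to integrate. The extended frame can be built without them, and its two Birkhoff factors are first integrals of the asymptotic curves. They play the role of the degenerate maps $\nabla u\pm(-x_2,x_1)$ in the theory of $\det D^2u=-1$ \cite{Ki}. We show that each factors through a tree, using winding numbers and third order integrals as Z\"ust does \cite{Z}. The surface then lies in a product of two trees, and a local variant of a theorem of Koyama, Krasinkiewicz and Spie\.z \cite{KKS} gives the sectors.

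Section \ref{s2} goes from potentials to surfaces. Section \ref{s3} constructs the frame of a given surface, and Section \ref{s4} proves the two theorems. Section \ref{s5} treats Hilbert's Theorem and Section \ref{s6} gives the example.

\section{From Measurable Potentials to $C^1$-Immersions}\label{s2}
\subsection{Loops and Young Integrals}
Identify $\R^3$ with $\mathfrak{su}(2)$ through
\[e_1=\tfrac12\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad e_2=\tfrac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad e_3=\tfrac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},\]
so that the bracket is the cross product. Put $\mathfrak p=\operatorname{span}(e_1,e_2)$ and $e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$. Let $\G$ be the group of loops $g:S^1\to SL(2,\mathbb C)$ of Sobolev class $H^2$ with $g(\bar\lambda)^*=g(\lambda)^{-1}$ and $g(-\lambda)=\sigma_3g(\lambda)\sigma_3$, where $\sigma_3=\operatorname{diag}(1,-1)$. The subgroups $\G^+,\G^-$ consist of the loops that extend holomorphically inside, respectively outside, the circle. The subgroups $\G^+_*,\G^-_*$ consist of those equal to $1$ at $0$, respectively $\infty$. The constant loops form $\exp(\R e_3)$.

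\begin{thm}[Brander \cite{B}]
Multiplication is an analytic diffeomorphism from $\G_*^+\times\G^-$, and from $\G_*^-\times\G^+$, onto $\G$.
\end{thm}

We use Young's calculus \cite{FV} for continuous curves of finite $p$-variation $\|\cdot\|_p$, $1\le p<2$. Such curves have $1/p$-H\"older parametrizations. One has
\[\Big|\int_s^tu\,dv-u(s)\big(v(t)-v(s)\big)\Big|\le C\|u\|_p\|v\|_p .\]
The chain rule holds, and integrals converge under uniform convergence with bounded $p$-variations. A linear equation $dV=V\,dY$ has a unique solution with given initial value. In a H\"older parametrization it is equivalent to
\begin{equation}\label{euler}V(t)=V(s)\big(1+Y(t)-Y(s)\big)+O(|t-s|^{2/p}).\end{equation}
A closed plane curve of this kind has measure zero and satisfies Green's formula $\oint\nu=\int(\text{winding number})\,d\nu$. Indeed, successive dyadic inscribed polygons differ by triangles of total area $O(2^{k(1-2/p)})$, so their winding numbers converge in $L^1$.

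\subsection{Potential to Frame}
Let $A(x),B(y)$ be curves in $\mathfrak p$ of finite $p$-variation, defined on intervals containing $0$. Solve
\begin{equation}\label{ode}dU_+=\lambda U_+\,dA,\qquad dU_-=-\lambda^{-1}U_-\,dB,\qquad U_\pm(0)=1,\end{equation}
and factor $U_-^{-1}U_+=L_+L_-^{-1}$ with $L_+\in\G^+$, $L_-\in\G_*^-$. Put $\hat U=U_+L_-=U_-L_+$. The front of $(A,B)$ and its normal are
\begin{equation}\label{sym}f=\partial_\lambda\hat U\,\hat U^{-1}|_{\lambda=1},\qquad N=\Ad\hat U\,e_3|_{\lambda=1}.\end{equation}
Write $L_+|_{\lambda=0}=\exp(-Se_3)$, where $S$ is continuous and vanishes on both axes. Computing $\hat U^{-1}d\hat U$ from both expressions for $\hat U$ and comparing powers of $\lambda$ gives
\begin{equation}\label{mc}\hat U^{-1}d\hat U=\begin{cases}-dS\,e_3+\lambda\,dA&\text{on $x$-curves ($y$ constant)},\\ -\lambda^{-1}\Ad\exp(Se_3)\,dB&\text{on $y$-curves ($x$ constant)}.\end{cases}\end{equation}
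Hence, on $x$-curves and $y$-curves respectively,
\begin{equation}\label{lel}df=\Ad\hat U\,dA=N\times dN,\qquad df=\Ad(\hat U\exp Se_3)\,dB=-N\times dN.\end{equation}
Thus an arc of an $x$-curve has the same length, finite or not, as the corresponding arc of $A$, and likewise for $B$. For $R=[x_1,x_2]\times[y_1,y_2]$ put
$\square_Rf=f(x_2,y_2)-f(x_1,y_2)-f(x_2,y_1)+f(x_1,y_1)$. By \eqref{lel},
\begin{equation}\label{box}\oint_{\partial R}N\times dN=-2\,\square_Rf.\end{equation}

A \emph{measurable potential} is the case of Lipschitz curves with $A'=e(-\alpha)$, $B'=e(\beta)$. For continuous $\alpha,\beta$ this is the input of \cite{DS}. Now $\hat U$ is Lipschitz, so the Maurer--Cartan equation holds in the sense of distributions. With $\omega=\alpha+\beta+S$, its $e_3$-component and \eqref{lel} give
\begin{equation}\label{sg}\square_R\omega=\square_RS=\iint_R\sin\omega,\qquad f_x\times f_y=-N_x\times N_y=\sin\omega\;N.\end{equation}

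\subsection{Frame to Immersion}
Fix a parameter point $q_0$, possibly a corner, and move the front so that $f(q_0)=0$, $N(q_0)=e_3$. Write
\[f=(P,f_3),\qquad N=(z,1)/\rho,\qquad \rho^2=1+|z|^2,\qquad P,z\in\R^2 .\]
If $\perp$ denotes rotation by $\pi/2$, then \eqref{lel} gives $df_3=-z\cdot dP$ and
\begin{equation}\label{dz}dz^\perp=\rho^2dP\ \text{ on $x$-curves},\qquad dz^\perp=-\rho^2dP\ \text{ on $y$-curves}.\end{equation}
The following lemma replaces the inverse function theorem.

\begin{lem}\label{chord}
Let $\mu$ be a finite measure that vanishes on coordinate lines, is positive on nondegenerate rectangles $R$, and satisfies
\begin{equation}\label{mu}\square_Rf=\int_RN\,d\mu,\qquad \tfrac12\oint_{\partial R}P\wedge dP=\int_RN_3\,d\mu .\end{equation}
Let $\Gamma,\Gamma'$ be a horizontal and a vertical side, oriented by the coordinates, of a nondegenerate rectangle in a sufficiently small neighborhood of $q_0$. Put $\varphi_t=1+t|z|^2$. Then
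\[\Big(\int_\Gamma\varphi_t\,dP\Big)\wedge\Big(\int_{\Gamma'}\varphi_t\,dP\Big)>0\]
for $t=0$. If $A$ or $B$ is rectifiable, this holds for all $t\in[0,1]$, and $P$ and $z$ are injective near $q_0$.
\end{lem}
\begin{proof}
Let $R=I\times J$ be the rectangle and $a,b$ the increments of $P$ along $\Gamma,\Gamma'$. Here $o(1)$ refers to shrinking the neighborhood. By the first identity in \eqref{mu}, the restrictions of $P$ to opposite sides of $R$ differ by a function of total variation at most $\mu(R)$. Inserting this in the second identity and integrating by parts gives
\[a\wedge b=(1+o(1))\mu(R),\]
which is the case $t=0$.

Suppose that $B$, say, is rectifiable. Let $a',b'$ be the increments along the subarcs of $\Gamma,\Gamma'$ over $I'\subset I$, $J'\subset J$. They differ from those along the sides of $I'\times J'$ by at most $\mu(I'\times J)$ and $\mu(R)$ respectively. So
\[|a'\wedge b'|\le C\mu(I'\times J)+|a'|\,\mu(R).\]
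Thus $P\wedge b'$ has $p$-variation $O(\mu(R))$ on $\Gamma$, uniformly in $b'$. By Young's inequality, $a_t=\int_\Gamma\varphi_t\,dP$ satisfies $a_t\wedge b'=a\wedge b'+o(1)\mu(R)=O(\mu(R))$. On $\Gamma'$ the total variation of $\varphi_t$ is $o(1)$, and
\[\int_{\Gamma'}\varphi_t\,dP=(1+o(1))\,b+\int b'(y)\,d\varphi_t(y),\]
where $b'(y)$ is the increment from $y$ to the end of $\Gamma'$. So the product in the lemma is $(1+o(1))\mu(R)$.

The difference of the values of $P$ at two distinct points is $\pm a$, $\pm b$ or $\pm a\pm b$ for some rectangle, and is therefore nonzero. By \eqref{dz}, the case $t=1$ gives the same for $z$.
\end{proof}

\begin{thm}\label{fwd}
The front of a regular measurable potential is locally a homeomorphism onto a $C^1$ graph with $K=-1$, whose Gauss map is injective and of class $W^{1,1}$. Moreover
\begin{equation}\label{dN}d\mu=\sin\omega\,dx\,dy,\qquad |dN|^2=4/\sin^2\omega-2 .\end{equation}
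\end{thm}
\begin{proof}
By \eqref{box} and \eqref{sg}, Lemma \ref{chord} applies with $d\mu=\sin\omega\,dx\,dy$. So $P$ and $z$ are local homeomorphisms. They are Lipschitz, and the Jacobian of $P$ is positive almost everywhere. For a Lipschitz function $u$ and a test function $\psi$,
\[\int(u\circ P^{-1})\,\partial_1\psi=\int u\;d(\psi\circ P)\wedge dP_2=-\int(\psi\circ P)\,du\wedge dP_2,\]
and similarly for $\partial_2$. Hence $u\circ P^{-1}\in W^{1,1}$ and the chain rule holds. This applies to $z$ and to $f_3$. The function $f_3\circ P^{-1}$ has the continuous gradient $-z\circ P^{-1}$, so it is $C^1$. By \eqref{sg} and the area formula, the Gauss map reverses orientation and preserves area. Finally, \eqref{lel} gives principal curvatures of absolute values $|\tan(\omega/2)|$ and $|\cot(\omega/2)|$.
\end{proof}

Let $\omega_0\in(0,\pi)$ be congruent to $\omega$ modulo $2\pi$. Since $\omega$ is discontinuous, the classical formula of Hazzidakis for $\omega_0$ needs a proof.

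\begin{lem}\label{haz}
For a regular measurable potential, $\square_R\omega_0=\mu(R)$ for almost every $R$.
\end{lem}
\begin{proof}
Consider only those $x$ at which $\alpha$ is approximately continuous and $\sin\omega(x,\cdot)>0$ almost everywhere. For $x_1<x_2$ the function $g(y)=\omega(x_2,y)-\omega(x_1,y)$ is continuous and strictly increasing. If it omits $\pi+2\pi\mathbb Z$, it differs from $\omega_0(x_2,y)-\omega_0(x_1,y)$ by a constant, and \eqref{sg} gives the claim.

Suppose $g(y_0)\in\pi+2\pi\mathbb Z$ at an interior point. Then $\omega_0(x_1,y)$ has essential limit $0$ as $y\uparrow y_0$ and $\pi$ as $y\downarrow y_0$. So $\omega(x,y_0)-\omega(x_1,y_0)$ lies, modulo $2\pi$, in both $[0,\pi]$ and $[-\pi,0]$. Hence $e(-\alpha-S(\cdot,y_0))=\pm v$ for a fixed vector $v$, and by approximate continuity both signs occur on sets of positive measure. By \eqref{mc}, this is the logarithmic $x$-derivative of $\hat U\exp(Se_3)$ at $\lambda=1$. So $f(\cdot,y_0)$ moves along a straight line in both directions, contrary to local injectivity.
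\end{proof}

\section{From $C^1$-Immersions to Frames}\label{s3}
Let $f$ be as in Theorem \ref{B}, and fix one of the two hypotheses on $N$. After a rigid motion, the surface near a given point is a graph $f=(P,w(P))$ over a closed square $D_0$ centered at $0$, with $f(0)=0$ and $N(0)=e_3$. Put $z=-\nabla w$ and $F=(P,z):D_0\to\R^4$.

\subsection{The Spherical Image}
Apply \eqref{gauss} to $V\cap N^{-1}(O)$, where $V$ is open and $O$ is a disc whose closure misses $N(\partial V)$. We find that
\begin{equation}\label{push}N_*(\mu|_V)=-\deg(N,V,n)\,dn\end{equation}
on $S^2\setminus N(\partial V)$. In particular the degree is nonzero on $N(V)\setminus N(\partial V)$, so
\begin{equation}\label{hull}z(V)\text{ lies in the convex hull of }z(\partial V).\end{equation}
If $N(\partial V)$ is null, comparison of total masses shows that \eqref{push} holds on all of $S^2$. So if $V$ is a Jordan domain and $N|_{\partial V}$ has finite $p$-variation, $p<2$, Green's formula gives
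\begin{equation}\label{stokes}\oint_{\partial V}N^*\nu=-\int_V\psi(N)\,d\mu\qquad\text{whenever }d\nu=\psi\,dn .\end{equation}

\subsection{The Extended Frame}
Choose a smooth $H:\R^2\to SU(2)$ with $\Ad H(z)e_3=(z,1)/\rho$ and $H(0)=1$. Define a real form $\kappa$ and $\mathfrak p$-valued forms $\sigma,\tau,\xi,\zeta$ on $\R^4$ by
\[H^{-1}dH=\kappa e_3+\sigma,\quad \tau=\Ad H^{-1}(dP,-z\cdot dP),\quad \xi=\tfrac{\sigma+\tau}2,\quad\zeta=\tfrac{\sigma-\tau}2 .\]
Put $\A=\kappa e_3+\lambda\xi+\lambda^{-1}\zeta$ and
\begin{align*}
\Omega&=dz_1\wedge dP_1+dz_2\wedge dP_2,\\
\Theta&=\sigma_1\wedge\sigma_2+\tau_1\wedge\tau_2=\rho^{-3}dz_1\wedge dz_2+\rho\,dP_1\wedge dP_2 .
\end{align*}
The Maurer--Cartan equation for $H$ gives $d\kappa=-\sigma_1\wedge\sigma_2$ and $d\sigma+[\kappa e_3\wedge\sigma]=0$. Since $d(dP,-z\cdot dP)=-\Omega e_3$, both $d\tau+[\kappa e_3\wedge\tau]$ and $[\sigma\wedge\tau]$ are smooth multiples of $\Omega$. Therefore, modulo $\Omega$,
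\begin{equation}\label{curv}\mathcal R:=d\A+\A\wedge\A\equiv\tfrac14(\lambda-\lambda^{-1})^2\,\Theta e_3,\qquad \xi_1\wedge\xi_2\equiv\zeta_1\wedge\zeta_2\equiv\tfrac14\Theta .\end{equation}

Suppose $dU=U\A$ along a curve, and factor $U=U_+M_-=U_-M_+$ with $U_\pm\in\G_*^\pm$, $M_\pm\in\G^\pm$. Comparing powers of $\lambda$ gives
\begin{equation}\label{first}\begin{aligned}dU_+&=\lambda U_+dA,& dA&=\Ad M_-(\infty)\,\xi,\\ dU_-&=-\lambda^{-1}U_-dB,& dB&=-\Ad M_+(0)\,\zeta,\end{aligned}\end{equation}
where $A$ and $-B$ are the coefficients of $\lambda^{\pm1}$ in $U_\pm$.

In the H\"older case put $p=1/\gamma$ and call Lipschitz arcs \emph{admissible}. In the case of bounded variation put $p=1$ and call an arc admissible if $F$ is rectifiable on it. A \emph{coordinate} of a loop is the real or imaginary part of an entry of a Fourier coefficient.

\begin{prop}\label{frame}
There are a closed square $D$ centered at $0$, with admissible sides, and a continuous $U:D\to\G$ with $U(0)=1$, such that:
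\begin{enumerate}
\item[a)] $dU=U\,F^*\A$ along every admissible arc;
\item[b)] if $\Phi$ is a pair of coordinates of $U_+$, or of $U_-$, then for every closed curve $\Gamma$ in $D$ all winding numbers of $\Phi\circ\Gamma$ vanish.
\end{enumerate}
\end{prop}

Both cases of the proof use two observations. First, the holonomy of $\A$ is unitary for real $\lambda$ and holomorphic in $\lambda\in\mathbb C^*$. To prove it trivial we may therefore take $\lambda$ real. Second, for $F_0\in\R^4$ put $k=\exp\A_{F_0}(\,\cdot-F_0)$. Passing from $U$ to $Uk^{-1}$ replaces $\A$ by
\begin{equation}\label{gauge}\tilde\A=k\A k^{-1}-dk\,k^{-1}=O(|\cdot-F_0|).\end{equation}

\subsection{The H\"older Case}
Let $D$ be any smaller square and $F_\ve=(P,-\nabla w_\ve)$, where $w_\ve$ is a mollification. Then $F_\ve^*\Omega=0$, and $F_\ve\to F$ uniformly with bounded $C^\gamma$ norms. We claim that for every rectangle $Q\subset D$ and smooth $\psi(P,z)$,
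\begin{equation}\label{weak}\int_QF_\ve^*(\psi\Theta)\longrightarrow0 .\end{equation}
Taking a primitive in $z_1$, we can write $\psi\Theta=d\nu_0+\sum_jdP_j\wedge\nu_j$ with $1$-forms $\nu_j$. By Stokes' theorem, Fubini's theorem and Young's inequality, the integrals in \eqref{weak} are bounded by $C\|\psi\|_{C^2}$. So it suffices to treat products $\psi_1(P)\psi_2(z)$. For $\psi_1=1$ the claim follows from \eqref{stokes}. In general $\psi_11_Q$ is an integral of indicator functions of subrectangles against a finite signed measure, and dominated convergence applies.

Let $Q$ have diameter $r$, and use \eqref{gauge} with $F_0$ the value at a corner. The indefinite integral of $F^*\tilde\A$ along $\partial Q$ has $p$-variation $O(r^{2\gamma})$. So the holonomy of $\partial Q$ is $1+\oint F^*\tilde\A+O(r^{4\gamma})$, and
\[\oint_{\partial Q}F^*\tilde\A=\lim_{\ve\to0}\int_QF_\ve^*\big(k\mathcal Rk^{-1}-\tilde\A\wedge\tilde\A\big).\]
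The first term contributes nothing, by \eqref{curv} and \eqref{weak}. Write $\tilde\A\wedge\tilde\A=\psi\Theta+\sum_jdP_j\wedge\nu_j$, where now the $\nu_j$ vanish to second order at $F_0$. By \eqref{weak}, Fubini's theorem and Young's inequality, its contribution is $O(r^{1+3\gamma})$. Thus the holonomy is $1+O(r^{4\gamma})$.

For unitary holonomy the distance to $1$ is subadditive under subdivision. As $4\gamma>2$, every rectangle has trivial holonomy. Transport along axis-parallel polygons now defines a $C^\gamma$ map $U$ with
\[U(q)^{-1}U(q')=1+\A_{F(q)}\big(F(q')-F(q)\big)+O(|q-q'|^{2\gamma}).\]
This implies a).

For b), follow $U_+$ around $\partial Q$. By \eqref{first} its transport is the series in $\lambda$ formed from the iterated integrals of $A$, and this equals $1$. The logarithm of the tensor series of iterated integrals is a Lie series (Chen's theorem, see \cite{FV}). The free Lie algebra on $e_1,e_2$ maps injectively to $\mathfrak{su}(2)$ in each of the degrees $1,2,3$, since $[e_1,e_2]=e_3$, $[e_1,e_3]=-e_2$ and $[e_2,e_3]=e_1$. So all iterated integrals of $A$ around $\partial Q$ of orders $1,2,3$ vanish.

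For a smooth $1$-form $\nu$ on $\R^2$, expand $\oint_{\partial Q}\Phi^*\nu$ by repeated use of \eqref{first} and the chain rule. Only fourfold iterated integrals remain, so the result is $O(r^{4\gamma})$. By subdivision it is zero. Taking $\nu$ to be an angle form outside a small disc proves b) for axis-parallel polygons, hence for all closed curves. The proof for $U_-$ is the same.\qed

\subsection{The Case of Bounded Variation}
We use two classical results.
\begin{itemize}
\item (Cesari \cite{Ce}, Federer \cite{F}.) The Lebesgue area of a continuous map of a square into $\R^n$ is at most the sum of those of its projections to the coordinate planes. For a plane map $\Phi$ it equals $\sup\sum_i\int_{\R^2\setminus\Phi(\partial V_i)}|\deg(\Phi,V_i,\cdot)|$, taken over finite families of nonoverlapping polygonal discs.
\item (Morrey \cite{M}.) If $F$ is injective and has finite Lebesgue area, there is a map $h:\bar\D\to D_0$ of the closed unit disc, a uniform limit of orientation preserving homeomorphisms $h_n$, such that $G=F\circ h$ is in $W^{1,2}$ and weakly conformal.
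\end{itemize}
The projection $z$ has finite Lebesgue area by \eqref{push}. So does each $(P_i,z_j)$, by mollification, since $z$ has bounded variation. Hence $h$ exists. Its fibers are connected.

\emph{Step 1: $G^*\Omega=G^*\Theta=0$.} Write $\E(u,r)=\int_{\D(u,r)}|DG|^2$. By \eqref{hull}, applied to $h_n(\D(u,s))$, for almost every $s$ we have
\[\sup_{\D(u,s)}|G-G(u)|^2\le Cs\int_{\partial\D(u,s)}|DG|^2 .\]
Integration in $s$ gives
\begin{equation}\label{hardy}\sup_{\D(u,r)}|G-G(u)|^2+\int_{\D(u,r)}\frac{|G(v)-G(u)|^2}{|v-u|^2}\,dv\le C\E(u,2r).\end{equation}
By Stepanov's theorem, $G$ is differentiable almost everywhere. A point where $DG$ has rank two is isolated in its fiber, so it is a whole fiber of $h$. The measure $G^*\Theta$ is carried by such points. By the degree formula for continuous $W^{1,2}$ maps and \eqref{gauss}, it vanishes on $h^{-1}(V)$ for almost every rectangle $V$. So its image under $h$ is zero, and $G^*\Theta=0$. Differentiating $d(w\circ h)=-G^*(z\cdot dP)$ gives $G^*\Omega=0$.

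\emph{Step 2: a continuous frame on $\D$.} Choose a smaller square $D$ with admissible sides, and work on a disc compactly contained in $\D$ and containing $h^{-1}(D)$. Take mollifications $G_n\to G$ with $g=|DG_1|+\sum|DG_{n+1}-DG_n|\in L^2$. Following Fuglede, call a polygon good if $g$ is integrable on it. On good polygons $G_n\to G$ in $W^{1,1}$. For real $\lambda$, the holonomy of $G_n^*\A$ around a fixed closed polygon differs from $1$ by at most $C\int|G_n^*\mathcal R|$. This tends to zero by Step 1 and \eqref{curv}. So good closed polygons have trivial holonomy.

Almost every point $u$ satisfies $\int g(v)|v-u|^{-1}dv<\infty$, and then almost every segment from $u$ is good. Transport defines $U$ at these points. Let $u,u'$ be two of them, at a small distance $r$. Averaging over $v\in\D(u,r)$ and using \eqref{hardy} with the Cauchy--Schwarz inequality, we find good segments $[u,v]$, $[u',v]$ with
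\[\int_{[u,v]}|G-G(u)||DG|+\int_{[u',v]}|G-G(u')||DG|\le C\E(u,Cr).\]
Use \eqref{gauge} on each segment, and \eqref{hardy} for the quadratic terms. This gives
\begin{equation}\label{ctrl}U(u)^{-1}U(u')=1+\A_{G(u)}\big(G(u')-G(u)\big)+O\big(\E(u,Cr)\big).\end{equation}
Thus $U$ extends continuously, and \eqref{ctrl} holds for all nearby pairs of points.

\emph{Step 3: descent to $D$.} Let $\mathcal K$ be the preimage under $h$ of a point or of an admissible arc. Since $G(\mathcal K)$ has zero area and $G$ is weakly conformal, $DG=0$ almost everywhere on $\mathcal K$. Consider the closed grid squares of side $r$ that meet $\mathcal K$. If \eqref{ctrl} is used at most once in each, the sum of the errors therefore tends to zero with $r$.

Two points of a fiber are joined by a chain of points of that fiber, with consecutive points in a common square and no square used twice. So $U$ is constant on fibers and defines a continuous map on $D$, which we normalize by $U(0)=1$. An admissible arc is covered by the images of the squares. Partition it by repeatedly choosing an image that contains the current point and a later one, and passing to its last point on the arc. No square is used twice, and the mesh tends to zero. Summing \eqref{ctrl} proves a).

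By \eqref{first}, applied on almost every coordinate line, $\Phi\circ h$ is a continuous $W^{1,2}$ map. Its Jacobian is a multiple of $G^*(\xi_1\wedge\xi_2)$ or $G^*(\zeta_1\wedge\zeta_2)$, and so vanishes by \eqref{curv}. Hence its winding numbers vanish. Since $\Phi\circ h\circ h_n^{-1}\to\Phi$ uniformly, b) follows.\qed

\section{Hartman--Wintner Theory Below $C^2$}\label{s4}
By Proposition \ref{frame}a) and continuity, $U=H(z)$ and $\partial_\lambda U\,U^{-1}=f$ at $\lambda=1$. Since $U_-^{-1}U_+=M_+M_-^{-1}$, the frame that Section \ref{s2} builds from $U_\pm$ is $\hat U=UM_-(\infty)^{-1}$. So \eqref{sym} recovers $f$ and $N$ from $(U_+,U_-)$. In particular $(U_+,U_-)$ is injective on $D$.

Call an arc a $y$-curve if $U_+$ is constant on it, and an $x$-curve if $U_-$ is. By Proposition \ref{frame}a), other choices in Section \ref{s3} change $U$ locally by a constant loop on the left and a function with values in $\exp(\R e_3)$ on the right. So these curves do not depend on the choices.

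\subsection{Two Trees}
A dendrite is a locally connected metric continuum with no simple closed curve. The standard facts on continua used below are in \cite{Ku,N}. Collapse each component of each fiber of $U_+$ to a point. This gives a map $X:D\to T_+$ onto a locally connected continuum. Connected sets have connected preimages, and $U_+$ induces a map on $T_+$ that is constant on no nondegenerate continuum. Define $Y:D\to T_-$ from $U_-$ in the same way. Then $\Psi=(X,Y)$ is an embedding.

\begin{lem}
$T_+$ and $T_-$ are dendrites.
\end{lem}
\begin{proof}
Let $u,v$ be coordinates of $U_+$. We claim that $v$ is constant on each component of $\{u=c\}$ for all but countably many $c$. Otherwise, since open sets have countably many components, there are a rational $s$, components $O_+$ of $\{v>s\}$ and $O_-$ of $\{v<s\}$, and $c_1<c_2$, such that each $\{u=c_i\}$ has a component meeting both $O_+$ and $O_-$. Let $c_1<c<c_2$. We can then form a closed curve from four paths lying successively in $\{u<c\}$, $O_+$, $\{u>c\}$ and $O_-$. Its image winds once around $(c,s)$, contrary to Proposition \ref{frame}b).

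Suppose $T_+$ contains a simple closed curve. Some coordinate $u$ takes different values at two points $X(q_1),X(q_2)$ of it. Choose $c$ strictly between them, and not exceptional for any $v$. By the Phragm\'en--Brouwer property of the disc, one component of $\{u=c\}$ separates $q_1$ from $q_2$. It is mapped by $X$ to a point. One of the two arcs of the curve from $X(q_1)$ to $X(q_2)$ avoids this point and has connected preimage, a contradiction. The same proof works for $T_-$.
\end{proof}

\begin{lem}\label{sectors}
$X(\partial D)=T_+$ and $Y(\partial D)=T_-$. A neighborhood of $0$ is mapped by $\Psi$ onto a cyclic union of $2m\ge4$ products $I\times J$, where $I$ and $J$ are arms of finite stars centered at $X(0)$ and $Y(0)$.
\end{lem}
\begin{proof}
A cross-cut is an arc in $D$ with both ends on $\partial D$. We first show that every open disc $O\subset D$ meets a cross-cut on which $Y$ is constant. Since $O$ does not embed in $T_+$, there are $q_1,q_2\in O$ with $Y(q_1)\ne Y(q_2)$. The fiber $\mathcal K$ over a point between these values separates $q_1$ from $q_2$ in $D$. It is a continuum embedded by $X$ in $T_+$, hence a dendrite. The locally connected compact set $\mathcal K\cup\partial D$ separates $q_1$ from $q_2$ in the plane, so it contains a simple closed curve that does. This curve meets $O$, and $\mathcal K$ contains no simple closed curve, so it contains the required cross-cut. The same holds for $X$, and the first assertion follows by compactness.

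Give $T_+\times T_-$ the maximum metric, and let $2\ve$ be the distance from $\Psi(0)$ to $\Psi(\partial D)$. There are finite trees $T^0_\pm\subset T_\pm$ whose complementary components have diameter less than $\ve$. Let $\Psi(q)$ be within $\ve$ of $\Psi(0)$, with $q$ on a cross-cut on which $Y$ is constant. Then $X$ maps the cross-cut to an arc through $X(q)$ with both ends at distance more than $\ve$ from $X(q)$. Both halves of this arc meet $T^0_+$, so $X(q)\in T^0_+$. By density and symmetry, $\Psi$ maps an open neighborhood $O$ of $0$ into $T^0_+\times T^0_-$.

Choose closed stars about $X(0),Y(0)$ in these trees whose product misses $\Psi(D\setminus O)$. The set $\Psi(D)$ meets each product of two open arms in a relatively closed set. This set is also open, by invariance of domain, so it is empty or everything. No open subset of $D$ embeds in a graph, so the closures of the occupied products form the image of a neighborhood of $0$. This image is the cone over a finite simple bipartite graph. As $D$ is a surface, that graph is a cycle.
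\end{proof}

\subsection{Finding the Input Potential}
\begin{lem}\label{pot}
On each sector $I\times J$, the map $f$ is the front of a pair $(A,B)$ of finite $p$-variation, and neither curve is constant on a subarc.
\end{lem}
\begin{proof}
By Lemma \ref{sectors} there is an arc $\Gamma:[0,1]\to\partial D$ such that $X\Gamma$ runs from $X(0)$ to the other end of $I$. Parametrize it so that $F\Gamma$ is $1/p$-H\"older. By \eqref{first}, $U_+\Gamma$ satisfies \eqref{euler} with driving curve $\lambda A\Gamma$.

Let $\pi_I:T_+\to I$ be the retraction that is locally constant off $I$, and put $\chi(t)=\max_{[0,t]}\pi_IX\Gamma$. This is a continuous monotone parametrization of $I$. It is locally constant off the closed set $C=\{\chi=X\Gamma\}$. If $[s,t]$ meets $C$, replacing $s,t$ by the first and last points of $C\cap[s,t]$ does not change $\chi(s),\chi(t)$. So $U_+\chi$ inherits the H\"older bound and \eqref{euler}. Thus $U_+$ solves \eqref{ode} on $I$, and likewise $U_-$ on $J$. Neither is constant on a subarc.
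\end{proof}

Reverse $x$ if necessary, so that $P$ preserves orientation on the sector. Then \eqref{box}, \eqref{stokes} and Green's formula show that the area measure satisfies \eqref{mu}. Shrink the stars so that the case $t=0$ of Lemma \ref{chord} holds for all subrectangles.

\begin{lem}\label{rect}
The curve $A$ is rectifiable near each $x_0\in I$ for which $f(x_0,\cdot)$ is not a straight segment. Only finitely many of the curves $f(x_0,\cdot)$ are straight. The same holds with $x$ and $y$ exchanged.
\end{lem}
\begin{proof}
If $P(x_0,\cdot)$ lies on a line with direction $v$, then $z\cdot v$ is constant along it by \eqref{dz}, so $f(x_0,\cdot)$ is straight. Otherwise let $y_0$ be the lower end of $J$, and put $c(x)=P(x,y_0)$. Choose $y_1,y_2$ such that the vectors $b_j(x)=P(x,y_j)-c(x)$ are independent at $x_0$. They have bounded variation by \eqref{mu}. Lemma \ref{chord} gives $(c(x')-c(x))\wedge b_j(x)>0$ for $x<x'$. Hence
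\[(c\wedge b_j)(x')-(c\wedge b_j)(x)\ge-C|b_j(x')-b_j(x)|,\]
and the bounded functions $c\wedge b_j$ have bounded variation. Solving for $c$, we see that $c$ is rectifiable near $x_0$. So are $f(\cdot,y_0)$ and $A$.

Suppose $f(x_n,\cdot)$ is straight for a strictly monotone sequence $x_n\to x_*$. These curves are injective, so $B$ is rectifiable, and we take $y$ to be arclength. Then $f_y(x_n,\cdot)$ is a constant $v_n$. For each interval $J'\subset J$, \eqref{mu} gives
\[|J'|\,(v_{n+1}-v_n)=\pm\int_{[x_n,x_{n+1}]\times J'}(z,1)\,\rho^{-1}d\mu .\]
So the $\rho^{-1}\mu$-average of $z$ over this rectangle is independent of $J'$. Letting $n\to\infty$ with short intervals $J'$, we find that $z(x_*,\cdot)$ is constant. By \eqref{dz} so is $P(x_*,\cdot)$, contrary to injectivity.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
\emph{Part a).} Lemmas \ref{sectors} and \ref{pot} give the sectors. At every other point near $0$ exactly four $x$- and $y$-arcs meet, so $m=2$ there. When $m=2$ the four sectors form one rectangle. By Lemma \ref{rect}, in each sector at least one of $A,B$ is rectifiable near the vertex. The same is true for the whole rectangle when $m=2$, since a nonrectifiable arm makes both adjacent arms straight. So all of Lemma \ref{chord} applies, and $N$ is locally injective when $m=2$.

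It remains to compute the degree. For a small rectangle in a sector, let $q$ be the corner nearest the vertex. Consider the changes of $\arg(P-P(q))$ and $\arg(z-z(q))$ along the two sides not containing $q$. They depend continuously on the rectangle, and by Lemma \ref{chord} they are never multiples of $\pi$. On a subrectangle where $A,B$ are rectifiable, $f$ and $N$ are Lipschitz in arclength. As the area is positive, they have a common point of differentiability with rank two. For small squares at that point both changes lie in $(-\pi,\pi)$. Hence they always do.

Let $\Gamma_1,\dots,\Gamma_{2m}$ be short initial arcs of the sector boundaries, in positive order. Put $c_i^t=\int_{\Gamma_i}\varphi_t\,dP$, and let $\theta_i^t\in(0,\pi)$ be the angle from $c_i^t$ to $c_{i+1}^t$. Since $P$ has degree one, $\sum\theta_i^0=2\pi$. By continuity $\sum\theta_i^1=2\pi$. By \eqref{dz}, $z^\perp$ equals $\pm(-1)^ic_i^1$ at the end of $\Gamma_i$. So $\arg z$ changes by $\theta_i^1-\pi$ across the $i$th sector, and the degree is $1-m$.

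\emph{Part b).} Let $Z$ be the set of points each neighborhood of which contains a compact $x$- or $y$-curve of infinite length. By Lemma \ref{rect} it is locally a finite union of segments. In the case of bounded variation it is empty, because $p=1$. (If $N$ satisfies both hypotheses, we use this case.)

Off $Z$, parametrizing $A,B$ by arclength gives a measurable potential. Comparing \eqref{mu} with \eqref{box} and \eqref{sg} shows that $d\mu=\sin\omega\,dx\,dy$, so $\sin\omega\ge0$. If $\{\sin\omega=0\}$ had positive measure, it would contain the four corners of arbitrarily small nondegenerate rectangles $R$. Then $\mu(R)=\square_R\omega\in\pi\mathbb Z$, which is impossible. So the potential is regular. By Theorem \ref{fwd}, $N\in W^{1,1}_{loc}$ off $Z$ and the branch points. A branch point outside $Z$ is removable, since $N$ is continuous and $|dN|\,d\mu\le2\,dx\,dy$ on each sector. In particular $N$ is locally of bounded variation if $Z$ is empty.

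\emph{Part c).} In the parameter rectangle of a regular potential, consider the closed set where the essential lower limit of $\omega_0$ is $0$. By Lemma \ref{haz} it contains no two points with $x_1<x_2$ and $y_1<y_2$. Likewise, the set where the essential upper limit is $\pi$ contains no two points with $x_1<x_2$ and $y_1>y_2$. So each of these sets lies on a Lipschitz graph over a diagonal, and its image under $f$ has finite length. Elsewhere $|dN|$ is locally bounded, by \eqref{dN}.

Theorem \ref{A} follows from a), b) and Theorem \ref{fwd}, because an injective $N$ has local degree $\pm1$.\qed

\begin{cor}\label{iso}
Theorem \ref{B} applies to every $C^{1,\gamma}$ isometric immersion, $\gamma>2/3$, of a smooth metric of curvature $-1$.
\end{cor}
\begin{proof}
It is proved in \cite{CDS} that the metrics induced by the mollified immersions converge in $C^1$, and that \eqref{push} holds off $N(\partial V)$. Let $V$ be a small coordinate rectangle. The total curvature of the mollified surface over $V$ is a boundary integral of its connection form. It is also the integral of a primitive of $dn$ over the spherical image of $\partial V$. Passing to the limit and using Green's formula gives \eqref{gauss} for $V$. So $N_*(\mu|_V)$ has no mass on $N(\partial V)$ and is absolutely continuous. Now \eqref{push} gives \eqref{gauss} in general.
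\end{proof}

\section{Hilbert's Theorem Below $C^2$}\label{s5}
\begin{thm}
A surface as in Theorem \ref{B} whose Gauss map is locally injective is not complete. In particular, the hyperbolic plane has no $C^{1,\gamma}$ isometric immersion in $\R^3$, $\gamma>2/3$, with locally injective Gauss map.
\end{thm}
\begin{proof}
Suppose the surface is complete. By Theorem \ref{B}a), every point has a product neighborhood. Pass to the universal cover and orient both families of curves. Call a point $y$-rough if the $y$-curve through it is not locally rectifiable there, and define $x$-rough similarly. By \eqref{lel}, being $y$-rough is locally constant along $x$-curves. By Lemma \ref{rect}, an $x$-curve of $y$-rough points has no $x$-rough point. So, exchanging $x$ and $y$ if necessary, there is a maximal $y$-curve $\ell$ with no $y$-rough point.

Let $I$ be a compact arc of an $x$-curve meeting $\ell$, and move its points at unit speed along the $y$-curves. By \eqref{lel}, this motion takes $x$-curves to $x$-curves and preserves their lengths. Suppose it is defined for times in $[0,L)$ with $L<\infty$. By completeness the moving arc converges uniformly. In product neighborhoods we see that the limit lies on an $x$-curve. It meets $\ell$, so it has no $y$-rough point, and the motion continues past $L$. Thus the motion is defined for all positive times, and likewise for all negative times.

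Restricting to a rectifiable subarc of $I$, we obtain a map of a strip $(0,\delta)\times\R$ into the surface. After reversing $x$ if necessary, it is locally the front of a regular measurable potential. Lemma \ref{haz} holds on the strip by additivity. As in the classical argument, it gives $\iint\sin\omega_0\le2\pi$. So we may choose $y_n^\pm\to\pm\infty$, outside any given null set, with $\sin\omega_0(x,y_n^\pm)\to0$ for almost every $x$. Lemma \ref{haz} then shows that
\[\mu\big([x_1,x_2]\times\R\big)\in\pi\mathbb Z\qquad\text{for almost all }x_1<x_2 .\]
But this area is positive and tends to zero with $x_2-x_1$, a contradiction.
\end{proof}

\section{An Example with an Exceptional Line}\label{s6}
\begin{thm}
There is a surface with $K=-1$, of class $C^{1,\gamma}$ for every $\gamma<1$, whose Gauss map is injective but not locally of bounded variation. For this surface $Z\ne\emptyset$.
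\end{thm}
\begin{proof}
Put $g(x)=x\,e^{-1/|x|}\sin e^{1/|x|}$. Then $g'=O(1/|x|)$ and $\int|g'|=\infty$ near $0$. Interpolating between the bounds for $g$ and $g'$ gives $g\in C^\gamma$ for all $\gamma<1$. Consider the front of
\[A(x)=g(x)e_1-xe_2,\qquad B(y)=ye_1 .\]
It is smooth for $x\ne0$, and $f,N$ are $C^\gamma$ in $x$ and Lipschitz in $y$. All estimates below are for $(x,y)\to(0,0)$.

Write $U_+=W\exp(\lambda ge_1)$. Then $W'=-\lambda W\Ad\exp(\lambda ge_1)e_2$, so $W=1+O(x)$. The function $S$ depends smoothly on $(W,g,y)$. It vanishes for $y=0$, and also for $W=1$, since $U_+$ and $U_-$ then commute. Hence $S=O(xy)$. The Maurer--Cartan equation for \eqref{mc} gives
\[S_{xy}=g'\sin S+\cos S=1+o(1),\qquad S_x=O(y).\]
Let $E_j=\Ad\hat U\,e_j$ at $\lambda=1$. Then $E_1(0,y)=e_1$ and $\partial_xE_1=E_3-S_xE_2$, so $E_1=e_1+xe_3+o(x)$. Also $f_x=g'E_1-E_2$ and $f_y=\cos S\,E_1+\sin S\,E_2$. Together with \eqref{dz}, this shows that both $\Phi=P$ and $\Phi=z^\perp$ satisfy
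\[\partial_x\Phi=\big(O(1/|x|),\,-1+o(1)\big),\qquad \partial_y\Phi=\big(\pm1+o(1),\,o(x)\big).\]

Take points $(x,y),(x',y')$ with $|x|\le|x'|$, and let $\Delta$ denote differences between them. Put $d=|\Phi_1(x',y')-\Phi_1(x,y')|$. Passing through $(x,y')$ gives
\[|\Delta x|\le2|\Delta\Phi|+o(1)|x||\Delta y|,\qquad |\Delta y|\le2|\Delta\Phi|+2d .\]
Here $d\le C_\gamma|\Delta x|^\gamma$. Also $|x|d\le C|\Delta x|$, by the mean value theorem if $xx'>0$ and because $|x|\le|\Delta x|$ otherwise. It follows that
\[|\Delta x|\le C|\Delta\Phi|,\qquad |\Delta y|\le C_\gamma|\Delta\Phi|^\gamma .\]
So $P$ and $z$ are injective, and $z\circ P^{-1}\in C^\gamma$.

Off the straight segment $x=0$ the front is a smooth graph of curvature $-1$, with gradient $-z\circ P^{-1}$. This gradient is continuous across the segment, so the whole graph is $C^{1,\gamma}$. The segment and its spherical image are null sets, so $N$ preserves area and reverses orientation. Finally, \eqref{dN} gives $\int|dN|\,d\mu\ge\iint|A'|\,dx\,dy=\infty$ on every neighborhood of the origin.
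\end{proof}

\end{document}
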